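\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\allowdisplaybreaks[3]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PV}{\operatorname{P.V.}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Discrete versus continuous Dirichlet problems]
{Discrete versus continuous Dirichlet problems\\ for the fractional Laplacian in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge1$ and $0<s\le1$. We compare the Dirichlet problem for $(-\Delta_h)^s$ on $h\Z^n$ with the one for $(-\Delta)^s$, in an arbitrary bounded open set and for an arbitrary bounded nonnegative datum. The discrete solution lies between the two continuous solutions obtained by shrinking and enlarging the set and the datum by $M$ mesh steps, where $M$ depends only on $n$ and $s$. This holds exactly for weighted averages, and at each point up to a factor $1+Ch^2/(\delta+h)^2$, where $\delta$ is the distance to the boundary. If $s<1$ and the complement has the corkscrew property, the factor can be dropped. We deduce the sharp pointwise rate of convergence in Lipschitz domains, a two-sided comparison of Green functions in all bounded open sets, and the uniform $C^{0,s}$ regularity of discrete solutions conjectured by Ciaurri, Roncal, Stinga, Torrea and Varona.
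\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^n$ be a bounded open set and let $0<s\le1$. The Dirichlet problem for the fractional Laplacian is
\begin{equation}\label{eq:cont}
(-\Delta)^su=f\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^n\setminus\Omega,
\end{equation}
where, for $s<1$,
\[
(-\Delta)^su(x)=c_{n,s}\PV\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy.
\]
By its solution we mean the Green potential $G_\Omega f(x)=\int_\Omega G_\Omega(x,y)f(y)\,dy$, extended by zero. Even when $\Omega$ and $f$ are smooth, it typically behaves like $\delta^s$, where $\delta(x)=\dist(x,\R^n\setminus\Omega)$, see \cite{RS}. In a general open set it need not even be continuous up to the boundary. So the accuracy of a difference scheme on smooth functions says little about how well the scheme solves \eqref{eq:cont}.

Ciaurri, Roncal, Stinga, Torrea and Varona \cite{CRSTV1} proposed to approximate $(-\Delta)^s$ by the same power of the discrete Laplacian. On the mesh $\Z^n_h=h\Z^n$ let
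\[
\Delta_h=\sum_{i=1}^n\Delta_{h,i},\qquad \Delta_{h,i}w(x)=\frac{w(x+he_i)-2w(x)+w(x-he_i)}{h^2}.
\]
For $0<s<1$,
\begin{equation}\label{eq:def}
(-\Delta_h)^sw(x)=\frac1{\Gamma(-s)}\int_0^\infty\big(e^{t\Delta_h}w(x)-w(x)\big)\frac{dt}{t^{1+s}}
=\sum_{z\in\Z^n_h\setminus\{0\}}K_h(z)\big(w(x)-w(x+z)\big),
\end{equation}
and the kernel satisfies (see \cite[Theorems 2.1 and A.1]{HKP})
\begin{equation}\label{eq:K}
K_h(z)\simeq h^n|z|^{-n-2s}.
\end{equation}
For $s=1$ the last expression in \eqref{eq:def} is valid with $K_h(\pm he_i)=h^{-2}$ and $K_h=0$ elsewhere. The discrete Dirichlet problem is
\begin{equation}\label{eq:disc}
(-\Delta_h)^su_h=f\quad\text{in }\Omega\cap\Z^n_h,\qquad u_h=0\quad\text{in }\Z^n_h\setminus\Omega.
\end{equation}
We write its solution as $u_h(x)=G^h_\Omega f(x)=h^n\sum_yG^h_\Omega(x,y)f(y)$.

The two operators are compared in \cite{CRSTV1} for $n=1$, and it is asked there whether discrete solutions converge to continuous ones. The sequel \cite{CRSTV2} proves this for the Poisson problem on the whole line when $s<1/2$. It leaves open the approximation of \eqref{eq:cont}, the passage to higher dimensions, and the conjecture that solutions of \eqref{eq:disc} have $C^{0,s}$ regularity. We settle the first and the third question, in every dimension, by means of one general principle: \emph{discretizing is no worse than moving the boundary and the datum by a bounded number of mesh steps.}

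For $r>0$ put
\begin{gather*}
\Omega^{+r}=\{x:\dist(x,\Omega)<r\},\qquad \Omega^{-r}=\{x:\delta(x)>r\},\\
f^{+r}(x)=\sup_{|y-x|<r}f(y),\qquad f^{-r}(x)=\inf_{|y-x|<r}f(y).
\end{gather*}

\begin{thm}\label{thm:main}
Let $n\ge1$ and $0<s\le1$. There are constants $M$ and $C$, depending only on $n$ and $s$, with the following properties. Let $h>0$, let $\Omega\subset\R^n$ be any bounded open set, and let $f,g\ge0$ be any bounded Borel functions on $\R^n$. Let $u_h$ solve \eqref{eq:disc} and set
\[
u_-=G_{\Omega^{-Mh}}f^{-Mh},\qquad u_+=G_{\Omega^{+Mh}}f^{+Mh}.
\]
\begin{enumerate}[(i)]
\item We have
\[
\int_{\R^n}u_-\,g^{-Mh}\,dx\le h^n\sum_{x\in\Z^n_h}u_h(x)g(x)\le\int_{\R^n}u_+\,g^{+Mh}\,dx.
\]
\item For every $x\in\Z^n_h$,
\[
\theta(x)^{-1}u_-(x)\le u_h(x)\le\theta(x)u_+(x),\qquad\text{where}\quad\theta(x)=1+\frac{Ch^2}{(\delta(x)+h)^2}.
\]
\item Let $s<1$. Suppose that, for some $\vartheta>0$ and all $z\notin\Omega$ and $r>0$, the set $B(z,r)\setminus\Omega$ contains a ball of radius $\vartheta r$. Then, with $M$ depending also on $\vartheta$,
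\[
u_-\le u_h\le u_+\quad\text{on }\Z^n_h.
\]
\end{enumerate}
\end{thm}

Every bounded Lipschitz domain satisfies the corkscrew condition in (iii). We do not know whether $\theta$ can be dropped in general.

The solution $u$ of \eqref{eq:cont} also lies between $u_-$ and $u_+$. Hence Theorem~\ref{thm:main} bounds $u_h-u$, in every bounded open set, by quantities that involve only the continuous problem, see \eqref{eq:general}. In Lipschitz domains the relative error turns out to be $O(h/\delta)$, whatever the corner singularities are.

\begin{thm}\label{thm:error}
Let $0<s\le1$ and $0<\alpha\le1$. Let $\Omega$ be a bounded Lipschitz domain, $\tau=G_\Omega1$, $f\in C^{0,\alpha}(\R^n)$ and $u=G_\Omega f$. Then, for all small $h$ and all $x\in\Omega\cap\Z^n_h$,
\[
|u_h(x)-u(x)|\le C\Big(\frac h{\delta(x)+h}\|f\|_\infty+h^\alpha[f]_{C^{0,\alpha}}\Big)\tau^{+Ch}(x).
\]
If in addition $\Omega$ satisfies a uniform exterior ball condition (for instance, if it is convex or $C^{1,1}$) and $\alpha=1$, then
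\begin{equation}\label{eq:sharp}
|u_h(x)-u(x)|\le C\|f\|_{C^{0,1}}\,h\,(\delta(x)+h)^{s-1}.
\end{equation}
The constants depend only on $s$ and $\Omega$.
\end{thm}

The next statement contains the conjecture of \cite{CRSTV2}, which concerns intervals.

\begin{thm}\label{thm:holder}
Let $0<s\le1$ and let $\Omega$ be a bounded open set satisfying a uniform exterior ball condition. There is $C=C(s,\Omega)$ such that, for every bounded $f$ and $0<h\le1$,
\[
|u_h(x)-u_h(y)|\le C\|f\|_\infty|x-y|^s,\qquad x,y\in\Z^n_h.
\]
\end{thm}

\begin{cor}\label{cor:green}
Let $0<s\le1$ and let $\Omega$ be any bounded open set. For $x,y\in\Z^n_h$ with $|x-y|\ge3Mh$,
\[
C^{-1}G_{\Omega^{-3Mh}}(x,y)\le G^h_\Omega(x,y)\le C\,G_{\Omega^{+3Mh}}(x,y),\qquad C=C(n,s).
\]
\end{cor}

\begin{rem}[On sharpness]
Take $f=1$ and $\Omega=(-a,a)^n$. Then $u_h$ does not change while $a$ runs over an interval $(jh,(j+1)h]$, whereas $u(0)=ca^{2s}$. So $Mh$ cannot be replaced by $o(h)$, and the interior rate $h$ is optimal. For $n=1$ we have $u=c(a^2-x^2)_+^s$, and the same argument shows that the whole profile in \eqref{eq:sharp} is optimal. In particular, the rate in $\ell^\infty$ is $h^s$. Letting $h\to0$ in this example shows that the exponent in Theorem~\ref{thm:holder} cannot be improved.
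\end{rem}

\begin{rem}[Probabilistic interpretation]
$G^h_\Omega$ is the Green function of the random walk with jump rates $K_h$, killed on leaving $\Omega$. For $s=1$ this is the simple random walk, and to our knowledge Theorem~\ref{thm:main} and Corollary~\ref{cor:green} are new in that case too. The usual way to compare the walk with Brownian motion in a rough domain is the coupling of Koml\'os, Major and Tusn\'ady \cite{KMT}, as in \cite{BJK,KL}. It costs a displacement $h\log(1/h)$, which no coupling can avoid, and an additive error. Our bounds have no logarithm. They are also multiplicative, so they remain informative when the Green function is exponentially small, as it is along a narrow channel.
\end{rem}

Error estimates for difference schemes for \eqref{eq:cont} usually assume a regularity of the solution on $\R^n$ that it does not have. This applies to \cite{HZD}, which treats \eqref{eq:disc} under the name of fractional centered differences; see also \cite{HO} for the one-dimensional problem. The closest result we know without such an assumption is due to Han and Wu \cite{HW}. They obtain global maximum norm rates for a different monotone scheme, under an exterior ball condition. For $s=1$ and planar domains, rates for Green functions and harmonic measure can be found in \cite{Benes,BJK,JK,KL}.

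We explain the strategy for $s=1$. If $u$ and $v$ are positive solutions for the two operators, the error is governed by $\ip{(\Delta_h-\Delta)u}v$, which is of size at most $h^2\int|D^2u||D^2v|$. No useful bound for second derivatives is available in a general set. We write instead
\[
2\int|D^2u||D^2v|\le\int v\,\frac{|D^2u|^2}u+\int u\,\frac{|D^2v|^2}v.
\]
Then we replace $u$ by the quadratic mean of its translates at scale $Mh$, and $v$ by the mean of order $1/2$ of its translates. These are a strict subsolution and a strict supersolution, and the gains dominate $(Mh)^2$ times the two integrals on the right. For large $M$ they absorb the error. Regularizing a subsolution by averaging its translates is familiar from Krylov's work on difference schemes \cite{Krylov}. The computation of the gain is a discrete and nonlocal relative of the Bochner formula for $|\nabla u|^2/u$, as used in \cite{BE,LY}.

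Section~\ref{sec:bochner} contains this Bochner inequality and the bound for the consistency error. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:averages} and~\ref{sec:pointwise}, and its consequences in Section~\ref{sec:applications}. Three technical lemmas are postponed to Section~\ref{sec:technical}. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $n$ and $s$, and $a\simeq b$ means $ca\le b\le Ca$. We write $B_r=B(0,r)$ and $\ip fg=\int_{\R^n}fg$.

\section{A Bochner inequality and the consistency error}\label{sec:bochner}

Write $L_0=(-\Delta)^s$ and $L_h=(-\Delta_h)^s$. We let $L_h$ act on functions on $\R^n$ by \eqref{eq:def}, and we define $G^h_\Omega f(x)$ for every $x\in\R^n$ by solving \eqref{eq:disc} on the mesh $x+\Z^n_h$. The two operators can then be treated symmetrically. Throughout, \emph{$A$ is either of $L_0$, $L_h$, and $A'$ is the other one.}

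The Green operator $G^A_\Omega$ is symmetric for $\ip\cdot\cdot$. For $f\ge0$, the function $G^A_\Omega f$ increases with $\Omega$ and $f$ and is covariant under translations. Thus
\begin{equation}\label{eq:shift}
G^A_\Omega f(x)\le G^A_{\Omega^{+r}}f^{+r}(y)\quad\text{if }|x-y|<r.
\end{equation}
In the sense of distributions, $AG^A_\Omega f=f$ in $\Omega$ and $AG^A_\Omega f\le f\one_\Omega$ in $\R^n$. This is clear for $L_h$. For $L_0$ it is classical in smooth sets and follows in general by exhaustion.

Theorem~\ref{thm:main} is invariant under dilations, so it is enough to prove it for one value of $h$. In Sections~\ref{sec:bochner}--\ref{sec:pointwise} we assume that $h$ is small in terms of $n$ and $s$; in particular $(n+10)\sqrt n\,h\le1/4$. Constants do not depend on $h$ until we fix its value.

Let $\phi(x)=c\exp(-1/(1-|x|^2))\one_{B_1}(x)$, with $\int\phi=1$. Note that $|D^j\phi|\le C_{j,\varepsilon}\phi^{1-\varepsilon}$ for $0<\varepsilon<1$. Put
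\[
\chi=h^{-n}\one_{[-h/2,h/2)^n},\qquad\psi=\phi*\underbrace{\chi*\dots*\chi}_{n+10},\qquad
k(x)=\begin{cases}(1+|x|)^{-n-2s},&s<1,\\ \one_{B_{12}}(x),&s=1.\end{cases}
\]
Then $\psi$ is an even probability density supported in $B_{5/4}$, and $\psi\ge c$ on $B_{1/2}$. Let $\mathcal C$ be the class of smooth functions that are constant outside a compact set. For $F\in\mathcal C$, the Fourier transform shows that $L_\ell F\to L_0F$ uniformly as $\ell\to0$. We often use that $AF(x)\le0$ if $F\ge0=F(x)$.

We begin with a weak Harnack inequality.

\begin{lem}\label{lem:harnack}
Let $w\ge0$ be bounded and let $\mu\ge0$ be a measure with $Aw\ge-\mu$ in $B(x,20)$. Then
\[
k*w(x)\le C_0\,\phi*w(x')+C_0\,\mu(B(x,20))\quad\text{whenever }|x'-x|\le3.
\]
\end{lem}

\begin{proof}
Let $x=0$. It suffices to test with some $\zeta\in C_c^\infty(B_{20})$ such that $0\le\zeta\le C$ and $-A\zeta\ge ck-C\phi(\cdot-x')$. If $s<1$, then $\zeta=\phi(2(\cdot-x'))$ works, by \eqref{eq:K}.

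If $s=1$, let $\gamma(y)=e^{-4n|y|^2}$. For small $h$ we have $-A\gamma\ge c$ on $B_{16}\setminus B_{1/2}$. Hence $\zeta_0=(\gamma-\gamma(16e_1))_+$ satisfies $-A\zeta_0\ge-\one_{B_{16}}A\gamma\ge c\one_{B_{16}}-C\one_{B_{1/2}}$. We mollify $\zeta_0$ at scale $1/8$ and translate it by $x'$.
\end{proof}

Let $D_{\ell,i}w(x)=(w(x+\ell e_i)-w(x))/\ell$ and $S_iw=\chi*D_{h,i}w$. For $0\le w\in\mathcal C$, our substitute for $|D^2w|^2/w$ is
\[
Q_w(x)=\begin{cases}
\displaystyle\sum_{i=1}^n\int_{\R^n}k(x-y)\frac{|S_iw(x)-S_iw(y)|^2}{w^{+1}(x)+w^{+1}(y)}\,dy,&s<1,\\[3mm]
\displaystyle\sum_{i=1}^n\frac{|\Delta_{h,i}w(x)|^2}{w^{+1}(x)},&s=1,
\end{cases}
\]
with the convention $0/0=0$. It controls the consistency error.

\begin{lem}\label{lem:consistency}
If $0\le U\in C_c^\infty(\R^n)$ and $0<V\in\mathcal C$, then
\[
|\ip{\psi*(L_0-L_h)U}V|\le Ch^2\int_{\R^n}\big(Q_UV^{+3}+Q_VU^{+3}\big)\,dx.
\]
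\end{lem}

\begin{proof}
If $s<1$, Lemma~\ref{lem:kernels}(a) shows that the pairing equals
\[
\sum_i\ip{J*S_iU}{S_iV}=-\frac12\sum_i\iint J(x-y)\big(S_iU(x)-S_iU(y)\big)\big(S_iV(x)-S_iV(y)\big)\,dx\,dy,
\]
where $|J|\le Ch^2k$. We use $2|ab|\le\lambda a^2+\lambda^{-1}b^2$ with
\[
\lambda=\frac{V^{+1}(x)+V^{+1}(y)}{U^{+1}(x)+U^{+1}(y)},
\]
and then the symmetry in $x$ and $y$. (The integrand vanishes where the denominator does.)

If $s=1$, Lemma~\ref{lem:kernels}(b) shows that the pairing equals $\sum_i\ip{J_i*\Delta_{h,i}U}{\Delta_{h,i}V}$, where $|J_i|\le Ch^2\one_{B_2}$. Here we use
$2|\Delta_{h,i}U(x)||\Delta_{h,i}V(y)|\le Q_U(x)V^{+1}(y)+Q_V(y)U^{+1}(x)$.
\end{proof}

Now let $w=p^2$ with $0\le p\in\mathcal C$. Where $p(x)>0$ we define
\begin{equation}\label{eq:F}
F^w_x(y)=\Big|\nabla p(y)-p(y)\frac{\nabla p(x)}{p(x)}\Big|^2,\qquad H_A[w](x)=-AF^w_x(x)+\big(-Aw(x)\big)_+.
\end{equation}
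Both terms in $H_A[w]$ are nonnegative. If $p(y)>0$, then $F^w_x(y)=\frac14w(y)|\nabla\log w(y)-\nabla\log w(x)|^2$.

\begin{lem}\label{lem:bochner}
Suppose that $p>0$ and $|\nabla p|+|D^2p|\le\Lambda p$ on $B(x_0,1)$, and that $h\Lambda\le1$. Then
\[
Q_w(x_0)\le C_\Lambda\int H_A[w](x_0+t)\,d\sigma(t),
\]
where $\sigma$ is a probability measure on $B_1$ that does not depend on $w$ or $x_0$.
\end{lem}

\begin{proof}
For $0<\ell\le h$ and $x\in B(x_0,1/2)$ define
\[
q_\ell(x)=\sum_i\sum_{z\in\Z^n_\ell}\ell^nk(z)\frac{|D_{\ell,i}w(x+z)-D_{\ell,i}w(x)|^2}{w^{+\ell}(x+z)+w(x)}\quad\text{if }s<1,
\]
and $q_\ell(x)=\sum_i|\Delta_{\ell,i}w(x)|^2/w(x)$ if $s=1$. We claim that
\begin{equation}\label{eq:ql}
q_\ell(x)\le C_\Lambda H_{L_\ell}[w](x)+\frac{C_\Lambda}\ell\sum_i\int_0^\ell H_{L_\ell}[w](x+te_i)\,dt.
\end{equation}
To prove this we may take $x=0$.

Let $s<1$. Define $\alpha_i$ by $e^{\ell\alpha_i}=p(\ell e_i)/p(0)$, so that $|\alpha_i|\le\Lambda$, and put
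\[
X_i(z)=\frac{p(z+\ell e_i)-e^{\ell\alpha_i}p(z)}\ell=\frac{p(\ell e_i)}\ell\int_0^\ell\frac d{dt}\frac{p(z+te_i)}{p(te_i)}\,dt.
\]
Then $X_i(0)=0$ and $X_i(z)^2\le C_\Lambda\ell^{-1}\int_0^\ell F^w_{te_i}(te_i+z)\,dt$. Therefore $\sum_{z\ne0}K_\ell(z)|X(z)|^2$ is bounded by the right side of \eqref{eq:ql}. On the other hand,
\[
D_{\ell,i}w(z)-D_{\ell,i}w(0)=X_i(z)\big(p(z+\ell e_i)+e^{\ell\alpha_i}p(z)\big)+\frac{e^{2\ell\alpha_i}-1}\ell\big(p(z)^2-p(0)^2\big).
\]
Since $\ell^nk(z)\le CK_\ell(z)$ for $z\neq0$, this gives
\[
q_\ell(0)\le C_\Lambda\sum_{z\ne0}K_\ell(z)\big(|X(z)|^2+|\alpha|^2|p(z)-p(0)|^2\big).
\]
By \eqref{eq:K} and Lemma~\ref{lem:hardy}, applied to $p(\ell\,\cdot)$ and $\ell\alpha$, the sum of the second terms is at most $C$ times the sum of the first ones. This proves \eqref{eq:ql}.

Let $s=1$. The inequality $\lambda-1\ge\log\lambda$ gives $\Delta_{\ell,i}w\ge w\,\Delta_{\ell,i}\log w$ at $0$, for each $i$. Hence
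\[
\sum_i|\Delta_{\ell,i}w(0)|\le(\Delta_\ell w(0))_++2w(0)\sum_i|\Delta_{\ell,i}\log w(0)|.
\]
We have $(\Delta_\ell w(0))_+\le C_\Lambda w(0)$, and
\[
\Delta_{\ell,i}\log w(0)=\frac1{\ell^2}\int_0^\ell\big(\partial_i\log w(te_i)-\partial_i\log w(te_i-\ell e_i)\big)\,dt.
\]
So $w(0)|\Delta_{\ell,i}\log w(0)|^2\le C_\Lambda\ell^{-3}\int_0^\ell F^w_{te_i}(te_i-\ell e_i)\,dt$, and \eqref{eq:ql} follows again.

Consider now $A=L_h$. It is enough to show that $Q_w(x_0)\le C\chi*q_h(x_0)$ when $s<1$, since $Q_w\le q_h$ when $s=1$. Let $I=[-h/2,h/2)^n$. Given $y$ and $x\in x_0+I$, let $z(x,y)$ be the unique $z\in\Z^n_h$ with $x+z\in y+I$. The map $x\mapsto x+z(x,y)$ is a measure preserving bijection from $x_0+I$ to $y+I$. Thus
\[
S_iw(y)-S_iw(x_0)=h^{-n}\int_{x_0+I}\big(D_{h,i}w(x+z(x,y))-D_{h,i}w(x)\big)\,dx.
\]
For fixed $x$, each $z$ corresponds to a set of points $y$ of measure $h^n$. On that set $k(x_0-y)\simeq k(z)$ and $w^{+1}(y)\ge w^{+h}(x+z)$. Jensen's inequality gives the desired bound.

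Finally, consider $A=L_0$. As $\ell\to0$, $H_{L_\ell}[w]\to H_{L_0}[w]$ uniformly on $B(x_0,1)$, as one sees by expanding the square in \eqref{eq:F}. Also $q_\ell\to q_0$, where
\[
q_0(x)=\int k(z)\frac{|\nabla w(x+z)-\nabla w(x)|^2}{w(x+z)+w(x)}\,dz\quad\text{or}\quad q_0(x)=\sum_i\frac{|\partial_i^2w(x)|^2}{w(x)},
\]
according as $s<1$ or $s=1$. So $q_0\le C_\Lambda H_{L_0}[w]$ on $B(x_0,1/2)$. Since $S_iw$ and $\Delta_{h,i}w$ are averages of translates of $\partial_iw$ and $\partial_i^2w$ by vectors in $B_{1/4}$, Jensen's inequality finishes the proof.
\end{proof}

\section{Comparison of averages: proof of Theorem~\ref{thm:main}(i)}\label{sec:averages}

Let $\Phi=\psi*\phi*\phi*\phi*\phi$, an even probability density supported in $B_6$, and let
\[
\mathcal Mg=(\Phi*g^2)^{1/2}\le g^{+6}.
\]
The following inequality is the heart of the paper.

\begin{prop}\label{prop:core}
If $h$ is small enough in terms of $n$ and $s$, then for every bounded open set $\Omega$ and all bounded Borel functions $f,g\ge0$,
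\[
\ip{G^A_\Omega f}g\le\ip{G^{A'}_{\Omega^{+50}}f^{+50}}{\mathcal Mg}.
\]
\end{prop}

\begin{proof}
We may assume that $g=0$ outside $\Omega$. Fix $\varepsilon_0>0$ and put
\[
u_0=G^A_\Omega g,\qquad\mu=g-Au_0\ge0,\qquad v_0=\varepsilon_0+G^{A'}_{\Omega^{+50}}f^{+50}.
\]
Since $G^A_\Omega$ is symmetric and $\varepsilon_0$ is arbitrary, it is enough to prove $\ip{u_0}f\le\ip{v_0}{\mathcal Mg}$. Define
\begin{gather*}
u=\phi*u_0,\qquad N=(\phi*u^2)^{1/2},\qquad U=\tfrac12(N+\phi*u),\qquad u_*=k*u_0,\\
v=\phi*v_0,\qquad V=(\phi*\sqrt v)^2,\qquad v_*=k*v_0.
\end{gather*}
By Jensen's inequality, $U\ge\phi*\phi*u_0$ and $V\le\phi*\phi*v_0$.

\smallskip
\noindent\emph{Step 1: rough bounds.}
If $0\le a\le\bar a$ on $B(x,1)$, then H\"older's inequality gives
\[
|D^j(\phi*a)(x)|\le C_{j,\varepsilon}(\phi*a(x))^{1-\varepsilon}\bar a^\varepsilon\quad\text{for all }j\text{ and }0<\varepsilon<1.
\]
Bounds of this form are preserved by sums and positive powers. So, for $(w,w_0)=(U,u_0)$ or $(V,v_0)$, and $\bar w=\one_{B_2}*w_0$,
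\begin{equation}\label{eq:flat}
w\le C\bar w,\qquad|D^jw|\le C_{j,\varepsilon}w^{1-\varepsilon}\bar w^\varepsilon.
\end{equation}
It follows that $N$, $\sqrt U$ and $\sqrt V$ belong to $\mathcal C$, because all their derivatives tend to zero at their zero sets. Taking $\varepsilon=1/2$ we obtain $|\nabla\sqrt w|^2\le C\bar w$ and
\begin{equation}\label{eq:rough}
Q_U+U^{+3}\le Cu_*,\qquad Q_V\le Cv_*,\qquad V^{+3}\le C\one_{B_5}*v_0\le Cv_*.
\end{equation}

If $x\in\Omega^{+30}$, then $A'v_0\ge0$ in $B(x,20)$, and Lemma~\ref{lem:harnack} yields
\begin{equation}\label{eq:Hv}
v\simeq v_*(x)\text{ on }B(x,3),\qquad V\simeq v_*(x)\text{ on }B(x,2),\qquad\psi*V\ge cv_*(x)\text{ on }B(x,1).
\end{equation}
Call a point $x\in\R^n$ \emph{good} if $u_*(x)>2C_0\mu(B(x,20))$, and \emph{bad} otherwise. For a good point the same lemma yields
\begin{equation}\label{eq:Hu}
u\simeq u_*(x)\text{ on }B(x,3),\qquad N\simeq U\simeq u_*(x)\text{ on }B(x,2),\qquad\psi*U\ge cu_*(x)\text{ on }B(x,1).
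\end{equation}
In particular, good points lie in $\Omega^{+1}$. By \eqref{eq:flat}, Lemma~\ref{lem:bochner} applies to both $U$ and $V$ at every good point, with $\Lambda=\Lambda(n,s)$.

\smallskip
\noindent\emph{Step 2: the gain for $V$.}
Let $P'=A'V-f^{+4}$. Put $b_y(z)=(v(y-z)/V(y))^{1/2}$, so that $\int\phi\,b_y=1$. For $x\in\Omega^{+30}$ consider
\[
\Theta'_x(y)=\int\frac{\phi(z)}{b_x(z)}v(y-z)\,dz-V(y)=V(y)\int\phi\,\frac{(b_y-b_x)^2}{b_x}.
\]
This function vanishes at $y=x$. We have $\nabla\log V(y)=2\int b_y\nabla\phi$. Moreover $|\nabla\phi|^2\le C\phi$, and $b_x\le C$ on $B_1$ by \eqref{eq:Hv}. So the Cauchy--Schwarz inequality gives $F^V_x\le C\Theta'_x$ on $\R^n$.

For $|z|<1$ we have $A'v(x-z)=\phi*f^{+50}(x-z)\ge f^{+4}(x)$. Also $\int\phi/b_x\ge1$, by Jensen's inequality. Therefore
\[
0\le-cA'F^V_x(x)\le-A'\Theta'_x(x)=A'V(x)-\int\frac{\phi(z)}{b_x(z)}A'v(x-z)\,dz\le P'(x).
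\]
In particular $A'V(x)\ge0$, and we conclude that
\begin{equation}\label{eq:gainV}
0\le H_{A'}[V]\le CP'\quad\text{in }\Omega^{+30}.
\end{equation}

\smallskip
\noindent\emph{Step 3: the gain for $U$.}
Let $\tilde g=(\phi*\phi*g^2)^{1/2}$ and $P=\tilde g-AU$. When $N(y)>0$, the function $a_y(z)=u(y-z)/N(y)$ is a unit vector of $L^2(\phi\,dz)$, whose norm we denote by $\|\cdot\|$. If $N(x)>0$, consider
\[
\Theta_x(y)=N(y)-\int\phi(z)a_x(z)u(y-z)\,dz=\tfrac12N(y)\|a_y-a_x\|^2,
\]
which is zero at $y=x$ and wherever $N(y)=0$. Since $Au\le\phi*g$, the Cauchy--Schwarz inequality gives
\[
0\le-A\Theta_x(x)=\int\phi(z)a_x(z)Au(x-z)\,dz-AN(x)\le\tilde g(x)-AN(x).
\]
If $N(x)=0$, then $AN(x)\le0$. Now $2P=(\tilde g-AN)+(\tilde g-\phi*\phi*g)+\phi*\phi*\mu$ is a sum of three nonnegative terms. Hence
\begin{equation}\label{eq:P}
2P\ge\phi*\phi*\mu\ge0\quad\text{on }\R^n,\qquad 2P(x)\ge-A\Theta_x(x)\quad\text{if }N(x)>0.
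\end{equation}

Let $\mu'$ be the restriction of $\mu$ to $\Omega^{+30}$. We claim that, if $x_0$ is good and $x\in B(x_0,1)$, then
\begin{equation}\label{eq:gainU}
H_A[U](x)\le CP(x)+C\one_{\{s<1\}}\,k*\mu'(x_0).
\end{equation}
Since $(-AU)_+\le P$, only the term $-AF^U_x(x)$ needs attention. Where $N(y)>0$,
\[
\nabla\log U(y)=\frac{\int(\frac12a_y^2+a_y)\nabla\phi}{1+\int\phi\,a_y}.
\]
The right side is a Lipschitz function of $a_y\in L^2(\phi\,dz)$ on each set $\{0\le a_y\le C\}$. If $y$ is good or $y\in B(x_0,2)$, then $a_y\le C$ on $B_1$ by \eqref{eq:Hu}. As $U\le N$, we get $F^U_x(y)\le C\Theta_x(y)$ for these $y$. If $y$ is bad, then Step~1 gives
\[
F^U_x(y)\le C\one_{B_2}*u_0(y)\le Cu_*(y)\one_{\Omega^{+2}}(y)\le C\mu'(B(y,20)).
\]
Thus, for all $y\in\R^n$,
\[
F^U_x(y)\le C\Theta_x(y)+C\mu'(B(y,20))\one_{\{|y-x_0|\ge2\}}.
\]
Both sides vanish at $y=x$, so we may apply $-A$ at $x$ to this inequality. The last term contributes nothing if $s=1$, and at most $Ck*\mu'(x_0)$ if $s<1$. This proves \eqref{eq:gainU}.

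\smallskip
\noindent\emph{Step 4: the gains control the error.}
Set
\[
\mathcal E=\ip{\psi*U}{P'}+\ip P{\psi*V}.
\]
Both terms are finite. Both integrands are nonnegative, because $\psi*U$ is supported in $\Omega^{+4}$. By \eqref{eq:P} and \eqref{eq:Hv},
\begin{equation}\label{eq:mu}
\int v_*\,d\mu'\le C\mathcal E.
\end{equation}
We prove that
\begin{equation}\label{eq:key}
\int_{\R^n}\big(Q_UV^{+3}+Q_VU^{+3}\big)\,dx\le C\mathcal E,
\end{equation}
by splitting $\R^n$ into three sets.

\emph{Good points.} Here $V^{+3}(x)\le C\psi*V(x+t)$ and $U^{+3}(x)\le C\psi*U(x+t)$ for $|t|<1$, by \eqref{eq:rough}--\eqref{eq:Hu}. We apply Lemma~\ref{lem:bochner}, \eqref{eq:gainV}, \eqref{eq:gainU} and Fubini's theorem. The integral over the good points is then at most $C\mathcal E$ plus, when $s<1$, a constant times
\[
\ip{k*\mu'}{\one_{B_5}*v_0}\le C\int v_*\,d\mu'\le C\mathcal E.
\]

\emph{Bad points in $\Omega^{+10}$.} By \eqref{eq:rough}, the integrand is at most $Cu_*(x)v_*(x)\le C\mu'(B(x,20))v_*(x)$. Iterating \eqref{eq:Hv} shows that $v_*(x)\le Cv_*(y)$ for $y\in B(x,20)$. So the integral is at most $C\int v_*\,d\mu'\le C\mathcal E$.

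\emph{Points outside $\Omega^{+10}$.} Here $U^{+3}=0$, and also $Q_U=0$ if $s=1$. Let $s<1$ and $y\in B(x,6)$. Then $U$ vanishes near $y$. Since $U\ge\phi*\phi*u_0$, the lower bound on the kernel of $A$ gives $P(y)\ge-AU(y)\ge cu_*(x)$. Moreover $\psi*V\ge c\one_{B_{1/4}}*v_0$ on all of $\R^n$, because $\phi\ge c$ on $B_{3/4}$ and $\psi\ge c$ on $B_{1/2}$. By \eqref{eq:rough},
\[
Q_U(x)V^{+3}(x)\le Cu_*(x)\int_{B(x,5)}v_0\le C\int_{B(x,6)}P\;(\psi*V).
\]
Integrating in $x$ completes the proof of \eqref{eq:key}.

\smallskip
\noindent\emph{Step 5: conclusion.}
The operators are symmetric and commute with convolutions. So the definitions of $P$ and $P'$ give
\[
\ip{\psi*U}{f^{+4}}+\mathcal E=\ip{\tilde g}{\psi*V}+\ip{\psi*(A'-A)U}V.
\]
By Lemma~\ref{lem:consistency} and \eqref{eq:key}, the last term is at most $Ch^2\mathcal E$, which is at most $\mathcal E$ for small $h$. Since $\psi*\phi*\phi$ is supported in $B_4$, we arrive at
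\[
\ip{u_0}f\le\ip{\psi*U}{f^{+4}}\le\ip{\tilde g}{\psi*V}\le\ip{\psi*\phi*\phi*\tilde g}{v_0}\le\ip{\mathcal Mg}{v_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix $h=60/M$, with $M$ a large integer. Applying \eqref{eq:shift} in each cell of the mesh, we get
\[
h^n\sum_{\Z^n_h}(G^h_\Omega f)\,g\le\ip{G^h_{\Omega^{+1}}f^{+1}}{g^{+1}},\qquad
\ip{G^h_\Omega f}g\le h^n\sum_{\Z^n_h}(G^h_{\Omega^{+1}}f^{+1})\,g^{+1}.
\]
The first inequality and Proposition~\ref{prop:core} with $A=L_h$ give the upper bound. For the lower bound, apply the proposition with $A=L_0$ to $\Omega^{-60}$, $f^{-60}$ and $g^{-60}$. Then use the second inequality, together with $(\Omega^{-r})^{+r}\subset\Omega$ and $(f^{-r})^{+r}\le f$.
\end{proof}

\section{Pointwise comparison: proof of Theorem~\ref{thm:main}(ii) and (iii)}\label{sec:pointwise}

We pass from averages to point values by a mean value formula that is almost the same for both operators. For a function $\varphi$ write $\varphi_d=d^{-n}\varphi(\cdot/d)$.

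Fix a smooth probability density $\eta$ on $\R$ that is positive exactly on $(1,5)$, and let
\[
E=\int\eta(r)G_{B_r}(0,\cdot)\,dr.
\]
The explicit Green function and Poisson kernel of the ball (see \cite{Bucur,Landkof}) give the following facts. The function $E$ is supported in $\overline{B_5}$ and is smooth away from $0$. It satisfies $E\le Ce$ on $\R^n$ and $E\ge ce$ on $B_2$, where $e(y)$ is $|y|^{2s-n}$, $1+\log^+(1/|y|)$ or $1$, according as $n>2s$, $n=2s$ or $n<2s$. Moreover $L_0E=\delta_0-\rho$, where $\delta_0$ is the Dirac mass and
\[
\rho(y)=c|y|^{1-n}\int_0^1\frac{\eta(t|y|)\,t^{2s}}{(1-t^2)^s}\,dt\quad(s<1),\qquad\rho(y)=c|y|^{1-n}\eta(|y|)\quad(s=1).
\]
Thus $\rho\ge0$ is smooth, $\rho\ge c$ on $B(3e_1,1)$, and $|D^j\rho|\le C_jk$. Also $|\nabla\rho|^2\le C\rho k$. On compact sets this holds because $\rho\ge0$ has bounded second derivatives, and for $s<1$ we have $\rho\simeq k$ at infinity.

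Let $d\ge8$. For $|z|\le6$, Taylor's formula gives $|\rho_d(y+z)-\rho_d(y)-z\cdot\nabla\rho_d(y)|\le Cd^{-2}k_{d/2}(y)$. Since $\psi$ and $\Phi$ are even,
\begin{equation}\label{eq:rho}
|\psi*\rho_d-\rho_d|\le Cd^{-2}k_{d/2},\qquad\mathcal M\rho_d\le\big(\rho_d^2+C|\nabla\rho_d|^2\big)^{1/2}+Cd^{-2}k_d\le\rho_d+C'd^{-2}k_d.
\end{equation}
Clearly $\mathcal Mk_{d/2}\le Ck_d$. Lemma~\ref{lem:harnack}, rescaled by $d$, shows that
\begin{equation}\label{eq:Hd}
\ip{k_d}v\le C\ip{\rho_d}v\quad\text{if }v\ge0\text{ is bounded and }Av\ge0\text{ in }B_{20d}.
\end{equation}
For $A=L_0$ this holds for every $d>0$.

\begin{lem}\label{lem:mean}
If $h$ is small and $d\ge8$, there are nonnegative functions $E^{L_0},E^{L_h}\in C_c^\infty(B_{6d})$ such that, for both choices of $A$ and all bounded Borel $f\ge0$,
\begin{equation}\label{eq:mean}
|AE^A-\psi+\rho_d|\le Cd^{-2}k_{d/2},\qquad\ip{E^A}f\le\ip{E^{A'}}{f^{+2}}.
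\end{equation}
\end{lem}

\begin{proof}
Let $Y$ be the vector field of Lemma~\ref{lem:kernels}(c). Choose $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. Define
\[
E^{L_0}=d^{2s}\psi*E_d,\qquad W=d^{2s}Y*E_d,\qquad W_1=\zeta(\cdot/d)W,\qquad E^{L_h}=E^{L_0}+\dive W_1.
\]
Then $L_h(E^{L_0}+\dive W)=L_0E^{L_0}=\psi-\psi*\rho_d$. By \eqref{eq:rho}, the first bound in \eqref{eq:mean} reduces to
\begin{equation}\label{eq:rest}
|L_h\dive(W-W_1)|\le Cd^{-2}k_{d/2}.
\end{equation}
Write $E$ as the sum of an integrable function supported in $B_{1/4}$ and a function in $C_c^\infty$. The two bounds in Lemma~\ref{lem:kernels}(c) then give $|D^jW(y)|\le Cd^{2s}|y|^{-n-1-j}$ for $|y|\ge d/2$ and $j\le3$. Hence $\dive(W-W_1)=d^{2s-2}R_d$, where $|D^jR(y)|\le C(1+|y|)^{-n-2}$ for $j\le2$. It follows from \eqref{eq:def} that $|L_{h/d}R(y)|\le C(1+|y|)^{-n-2s}$. This is \eqref{eq:rest} if $s<1$. If $s=1$, we add the remark that $L_h\dive(W-W_1)=L_0E^{L_0}-L_hE^{L_h}$ is supported in $B_{6d}$.

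Next let $\kappa(y)=(1+|y|)^{-n-1}$. The mean of $e$ over any ball centered at $y$ is at most $Ce(y)$, so $\kappa*E_d\le CE_d$ on $B_{2d}$. As $\kappa\le C\psi*\kappa$, we get $\kappa*E_d\le C\psi*E_d$ on $B_d$. By Lemma~\ref{lem:kernels}(c), for small $h$,
\[
|W_1|+|\dive W_1|\le Ch^2E^{L_0}\le\tfrac12E^{L_0}.
\]
In particular $E^{L_h}\ge\frac12E^{L_0}$. The function $\tilde f=\int_0^1f^{+r}\,dr$ satisfies $f\le\tilde f\le f^{+2}$. Since $f^{+r}(y)\le f^{+(r+|x-y|)}(x)$, it is Lipschitz, with $|\nabla\tilde f|\le f^{+2}-f$ almost everywhere. Therefore
\begin{align*}
\ip{E^{A'}}{f^{+2}}-\ip{E^A}f&=\ip{E^{A'}}{f^{+2}-\tilde f}+\ip{E^A}{\tilde f-f}\pm\ip{\dive W_1}{\tilde f}\\
&\ge\tfrac12\ip{E^{L_0}}{f^{+2}-f}-\ip{|W_1|}{|\nabla\tilde f|}\ge0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Fix $h=60/M$ so small that Proposition~\ref{prop:core} and Lemma~\ref{lem:mean} hold. It suffices to prove that, for $x\in\Omega$ and both choices of $A$,
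\begin{equation}\label{eq:point}
G^A_\Omega f(x)\le\big(1+C(1+\delta(x))^{-2}\big)G^{A'}_{\Omega^{+60}}f^{+60}(x).
\end{equation}
Indeed, $A=L_h$ gives the upper bound. The lower bound follows by taking $A=L_0$ and replacing $\Omega,f$ by $\Omega^{-60},f^{-60}$, which changes $1+\delta(x)$ by a bounded factor.

We may take $x=0$. Let $d=\delta(0)/20$, $w=G^A_{\Omega^{+2}}f^{+2}$ and $v=G^{A'}_{\Omega^{+52}}f^{+52}$. By \eqref{eq:shift},
\[
G^A_\Omega f(0)\le\ip\psi w,\qquad\sup_{B_8}v\le G^{A'}_{\Omega^{+60}}f^{+60}(0).
\]
Proposition~\ref{prop:core} gives $\ip\psi w\le\ip{\mathcal M\psi}v\le C\sup_{B_8}v$. This proves \eqref{eq:point} when $d$ is bounded.

For large $d$ we use \eqref{eq:mean}, Proposition~\ref{prop:core} and \eqref{eq:rho}:
\begin{align*}
\ip\psi w&\le\ip{E^A}{f^{+2}}+\ip{\rho_d}w+Cd^{-2}\ip{k_{d/2}}w\\
&\le\ip{E^{A'}}{f^{+52}}+\ip{\rho_d}v+Cd^{-2}\ip{k_d}v.
\end{align*}
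By \eqref{eq:mean} for $A'$,
\[
\ip{E^{A'}}{f^{+52}}+\ip{\rho_d}v\le\ip\psi v+Cd^{-2}\ip{k_d}v.
\]
The last inequality and \eqref{eq:Hd} show that $\ip{k_d}v\le C\ip\psi v$ when $d$ is large. Hence $\ip\psi w\le(1+Cd^{-2})\ip\psi v$, and \eqref{eq:point} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Fix $x\in\Omega$ and let $v_j=G_{\Omega^{+jh}}f^{+jh}$ for integers $j\ge1$. Constants may now depend on $\vartheta$. We claim that
\begin{equation}\label{eq:grow}
v_{j+1}(x)\ge\Big(1+\frac{ch}{\delta(x)+jh}\Big)v_j(x).
\end{equation}
Let $r=\delta(x)+jh$ and $w=v_{j+1}-v_j\ge0$. Then $L_0w\ge0$ in $B(x,r)$. The mean value inequality and \eqref{eq:Hd} give $k_d*w(x)\le C\rho_d*w(x)\le Cw(x)$ for $0<d\le r/20$. As $s<1$, $k$ is positive everywhere. So the mean of $w$ over $B(x,t)$ is at most $Cw(x)$ for all $t\le3r/\vartheta$.

By hypothesis, $B(x,3r/\vartheta)$ contains a ball $B'$ of radius $r$ that does not meet $\Omega^{+jh}$. Let $m=\lceil3r/(\vartheta h)\rceil$. For $y\in B'$ put $x_i=x+i(y-x)/m$. By \eqref{eq:shift}, $v_j(x_{i-1})\le v_j(x_i)+w(x_i)$. Since $v_j(y)=0$, we get $v_j(x)\le\sum_{i=1}^mw(x_i)$. Averaging over $y\in B'$ gives $v_j(x)\le Cmw(x)$, which is \eqref{eq:grow}.

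Let $M$ be the integer from part (ii). Since $\sum1/j$ diverges, \eqref{eq:grow} provides $M'=M'(n,s,\vartheta)$ such that $\theta v_M\le v_{M'}$ in $\Omega$. Thus $u_h\le v_{M'}$.

For the lower bound let $D=\Omega^{-(M+M')h}$ and $F=f^{-(M+M')h}$. The complement of $D$ is a union of translates of the complement of $\Omega$, so $D$ satisfies the hypothesis with the same $\vartheta$. Its factor $\theta_D$ is at least $\theta$. Hence, on $D\cap\Z^n_h$,
\[
\theta_D\,G_DF\le G_{D^{+M'h}}F^{+M'h}\le G_{\Omega^{-Mh}}f^{-Mh}\le\theta u_h\le\theta_Du_h.
\]
This proves (iii), with $M+M'$ in place of $M$.
\end{proof}

\section{Error of approximation and regularity: proofs of Theorems~\ref{thm:error} and~\ref{thm:holder} and Corollary~\ref{cor:green}}\label{sec:applications}

In the first two proofs constants may depend on $\Omega$. We write $\tau_\pm=G_{\Omega^{\pm Mh}}1$.

\begin{proof}[Proof of Theorem~\ref{thm:error}]
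Splitting $f$ into its positive and negative parts, we may assume that $f\ge0$. Both $u$ and $u_h$ lie in $[\theta^{-1}u_-,\theta u_+]$, and
\[
u_+-u_-=G_{\Omega^{+Mh}}(f^{+Mh}-f^{-Mh})+(G_{\Omega^{+Mh}}-G_{\Omega^{-Mh}})f^{-Mh}.
\]
So, in \emph{any} bounded open set and with $C=C(n,s)$,
\begin{equation}\label{eq:general}
|u_h-u|\le\|f\|_\infty(\tau_+-\tau_-)+C\Big(\frac{h^2}{(\delta+h)^2}\|f\|_\infty+h^\alpha[f]_{C^{0,\alpha}}\Big)\tau_+.
\end{equation}
Now let $\Omega$ be Lipschitz. We apply Lemma~\ref{lem:move} with $t$ equal to plus and minus a large multiple of $h$. For a suitable $C_1$, and $\bar\tau=\tau^{+C_1h}$, this gives
\[
\tau^{-C_1h}-Ch\bar\tau^{1/2}\le\tau_-\le\tau_+\le\bar\tau+Ch\bar\tau^{1/2}.
\]
By \eqref{eq:tau} and the interior cone condition, $\bar\tau\ge c(\delta+h)^{2s}\ge c(\delta+h)^2$ in $\Omega$. Thus $h\bar\tau^{1/2}\le Ch\bar\tau/(\delta+h)$. The gradient bound in \eqref{eq:tau} gives $\bar\tau-\tau^{-C_1h}\le Ch\bar\tau/(\delta+h)$ where $\delta\ge2C_1h$, and this inequality is trivial elsewhere. Therefore $\tau_+\le C\bar\tau$ and $\tau_+-\tau_-\le Ch\bar\tau/(\delta+h)$. Inserting these bounds in \eqref{eq:general} proves the first estimate.

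Under the exterior ball condition $\tau\le C\delta^s$, by \cite[Proposition~1.1]{RS} if $s<1$ and by the classical barrier if $s=1$. This gives \eqref{eq:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Let $\|f\|_\infty\le1$ and $x\in\Omega\cap\Z^n_h$. For small $h$, the set $\Omega^{+Mh}$ lies in an annulus of fixed radii whose inner sphere is at distance at most $\delta(x)+Mh$ from $x$. The solution of \eqref{eq:cont} in this annulus with datum $1$ belongs to $C^{0,s}(\R^n)$, see \cite{RS}. By Theorem~\ref{thm:main}(ii),
\begin{equation}\label{eq:decay}
|u_h(x)|\le G^h_\Omega1(x)\le C\tau_+(x)\le C(\delta(x)+h)^s.
\end{equation}
For the remaining $h\le1$ this holds because $\tau_+$ is bounded.

Let $w=(1+L_h)^{-1}f$ on $\Z^n_h$. The function $(1+\lambda^s)^{-1}$ is completely monotone, so it is the Laplace transform of a probability measure $\nu$, and $w=\int e^{t\Delta_h}f\,d\nu(t)$. Moreover,
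\[
\int t^{-s/2}\,d\nu(t)=\frac1{\Gamma(s/2)}\int_0^\infty\frac{\lambda^{s/2-1}}{1+\lambda^s}\,d\lambda<\infty.
\]
The heat kernel $e^{-2t}I_m(2t)$ of $\Z$ decreases in $|m|$ and is at most $Ct^{-1/2}$, so its total variation in $m$ is at most $Ct^{-1/2}$. Hence, for $z\in\Z^n_h$,
\[
|e^{t\Delta_h}f(\cdot+z)-e^{t\Delta_h}f|\le C\min\{1,|z|t^{-1/2}\}\le C|z|^st^{-s/2},
\]
and so $|w(\cdot+z)-w|\le C|z|^s$.

Fix $z\in\Z^n_h\setminus\{0\}$, and let $v=(u_h-w)(\cdot+z)-(u_h-w)$ and $D=\Omega\cap(\Omega-z)$. Since $L_h(u_h-w)=w$ in $\Omega$, we have $|L_hv|\le C|z|^s$ in $D$. If $x\notin D$, then $\delta\le|z|$ at both $x$ and $x+z$, and \eqref{eq:decay} gives $|v(x)|\le C|z|^s$. By the maximum principle, $|v|\le C|z|^s(1+G^h_\Omega1)\le C|z|^s$ on $\Z^n_h$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:green}]
Let $r=Mh$. For the upper bound we may assume that $y\in\Omega$. Theorem~\ref{thm:main}(ii) with $f=\one_{\{y\}}$, followed by Harnack's inequality for $L_0$, gives
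\[
h^nG^h_\Omega(x,y)\le C\int_{B(y,r)}G_{\Omega^{+3r}}(x,z)\,dz\le Ch^nG_{\Omega^{+3r}}(x,y).
\]
For the lower bound we may assume that $y\in\Omega^{-3r}$. In the same way, $f=\one_{B(y,2r)}$ gives
\[
G_{\Omega^{-r}}(x,y)\le C\sum_{z\in B(y,2r)\cap\Z^n_h}G^h_\Omega(x,z).
\]
The function $w=G^h_\Omega(x,\cdot)\ge0$ satisfies $L_hw\ge0$ in $\Omega$. So $w(z\pm he_i)\le Cw(z)$ for $z\in\Omega$, and the last sum is at most $Cw(y)$.
\end{proof}

\section{Technical lemmas}\label{sec:technical}

\subsection{A weighted inequality on the lattice}

The first lemma combines a Carleman estimate at large scales with the Poincar\'e inequality at small scales.

\begin{lem}\label{lem:hardy}
Let $0<s<1$, let $p:\Z^n\to\R$ be bounded and let $\alpha\in[-1,1]^n$. Put $X_i(j)=p(j+e_i)-e^{\alpha_i}p(j)$ and $\Sigma=\sum_jk(j)|X(j)|^2$. Then
\[
|\alpha|^2\sum_{j\in\Z^n}k(j)|p(j)-p(0)|^2\le C\Sigma.
\]
\end{lem}

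\begin{proof}
Assume $\alpha\ne0$ and choose $i$ with $|\alpha_i|$ maximal. Let $T$ be a power of $2$ with $C_1\le T|\alpha_i|\le2C_1$, where $C_1$ is a large constant. Put $\|p\|_T^2=\sum_j(T+|j|)^{-n-2s}p(j)^2$. A unit shift changes this norm by a factor $1+O(1/T)$. So, if $C_1$ is large enough,
\[
\|X_i\|_T\ge\big(|e^{\alpha_i}-1|-C/T\big)\|p\|_T\ge\tfrac14|\alpha_i|\,\|p\|_T.
\]
Thus $\|p\|_T^2\le CT^2\Sigma$.

Let $q(j)=e^{-\alpha\cdot j}p(j)$. For dyadic $1\le r\le T$, let $[\,\cdot\,]_r$ denote the mean over $\Z^n\cap[-r,r]^n$. On these cubes $e^{\alpha\cdot j}\simeq1$, so the first differences of $q$ are bounded by $C|X|$. Also $[\,|X|^2]_r\le Cr^{2s}\Sigma$. The Poincar\'e inequality gives $[\,|q-[q]_r|^2]_r\le Cr^{2+2s}\Sigma$. Summing over the smaller dyadic scales, we find
\[
[\,|q-p(0)|^2]_r\le Cr^{2+2s}\Sigma.
\]
Since $[q^2]_T\le CT^{2s}\|p\|_T^2$, the case $r=T$ yields $p(0)^2\le CT^{2+2s}\Sigma$.

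On $[-T,T]^n$ we have $|p(j)-p(0)|\le C|q(j)-p(0)|+C|j||p(0)|/T$. Hence $[\,|p-p(0)|^2]_r\le Cr^2T^{2s}\Sigma$. Finally, since $s<1$,
\[
\sum_jk(j)|p(j)-p(0)|^2\le C\sum_{\substack{r\le T\\ r\text{ dyadic}}}r^{2-2s}T^{2s}\Sigma+C\|p\|_T^2+CT^{-2s}p(0)^2\le CT^2\Sigma.\qedhere
\]
\end{proof}

\subsection{Kernels comparing the two operators}

\begin{lem}\label{lem:kernels}
With the notation of Section~\ref{sec:bochner}, the following hold.
\begin{enumerate}[(a)]
\item If $s<1$, then $\psi*(L_0-L_h)w=\sum_iJ*S_i^*S_iw$ for $w\in C_c^\infty$, where $J$ is even, $\int J=0$ and $|J|\le Ch^2k$.
\item If $s=1$, then $\psi*(L_0-L_h)w=\sum_iJ_i*\Delta_{h,i}^2w$, where $|J_i|\le Ch^2\one_{B_2}$.
\item There is a smooth vector field $Y$ with $L_h(\psi+\dive Y)=L_0\psi$ such that, for $j\le3$, $\varphi\in C_c^\infty$ and $d\ge1$,
\[
|D^jY(y)|\le Ch^2(1+|y|)^{-n-1-j},\qquad|D^j(Y*\varphi_d)(y)|\le C_\varphi h^2(d+|y|)^{-n-1-j}.
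\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $\sinc t=(\sin t)/t$. The symbol of $-\Delta_h$ is $\omega(\xi)=\sum_i\xi_i^2\sinc^2(h\xi_i/2)$. Also $\widehat\chi(\xi)=\prod_i\sinc(h\xi_i/2)$, and the symbol of $\sum_iS_i^*S_i$ is $\omega\widehat\chi^2$. So the identities in (a) and (c) hold with
\[
\widehat J=\widehat\phi\,\widehat\chi^{\,n+8}\,\frac{|\xi|^{2s}-\omega^s}\omega,\qquad
\widehat Y=-\frac{i\xi}{|\xi|^2}\,\widehat\phi\,\widehat\chi^{\,n+10}\Big(\frac{|\xi|^{2s}}{\omega^s}-1\Big).
\]
Let $(F,a)$ be $(\widehat J,2s)$ or $(\widehat Y,1)$. We claim that, for every $m$,
\begin{equation}\label{eq:symbol}
|\partial^\beta F(\xi)|\le C_mh^2|\xi|^{a-|\beta|}(1+|\xi|)^{-m},\qquad|\beta|\le n+5,\quad\xi\ne0.
\end{equation}
For $|\xi|\le1/h$ this follows from $\omega(\xi)=|\xi|^2(1+b(h\xi))$, where $1+b\ge c$ and $|\partial^\beta b(\xi)|\le C|\xi|^{2-|\beta|}$ on the unit ball. For $|\xi|\ge1/h$ we have $|\partial^\beta\widehat\phi(\xi)|\le C_mh^2|\xi|^{-m}$. In this region $\omega$ vanishes, to second order, only at points of $(2\pi/h)\Z^n$, where $\widehat\chi$ vanishes too. So for $-1\le\gamma\le0$ the function $\widehat\chi^{\,n+8}\omega^\gamma$ is $C^{n+5}$ there, with derivatives bounded uniformly in $h$. This proves \eqref{eq:symbol}.

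If $F$ satisfies \eqref{eq:symbol} with $0<a\le4$, then its dyadic piece at $|\xi|\simeq2^l$ has inverse Fourier transform at most
\[
Ch^22^{l(n+a)}(1+2^l)^{-n-5}(1+2^l|y|)^{-n-5}.
\]
The sum over $l\in\Z$ is at most $Ch^2(1+|y|)^{-n-a}$. We apply this to $\widehat J$, which is even and vanishes at $0$, and get (a). We apply it to $\xi^\beta\widehat Y(\xi)$ and to $d\,\xi^\beta\widehat Y(\xi/d)\widehat\varphi(\xi)$, with $|\beta|\le3$, and get (c).

In (b) we take
\[
\widehat{J_i}=\widehat\phi\cdot\frac{\widehat\chi^{\,n+10}}{\sinc^4(h\xi_i/2)}\cdot\frac{1-\sinc^2(h\xi_i/2)}{\xi_i^2}.
\]
The second factor is the Fourier transform of a probability density supported in $B_{1/4}$. The third is the one-dimensional transform of $(h-|t|)_+^3/(6h^2)$, whose integral is $h^2/12$.
\end{proof}

\subsection{Moving a Lipschitz boundary}

Let $\Omega$ be a bounded Lipschitz domain and $\tau=G_\Omega1\in C(\R^n)$. Constants may depend on $\Omega$. In a ball $B(x,r)\subset\Omega$, $\tau$ is the sum of $c(r^2-|\cdot-x|^2)^s$ and the Poisson integral of a nonnegative function. Taking $r=\delta(x)$, we obtain
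\begin{equation}\label{eq:tau}
\tau(x)\ge c\delta(x)^{2s},\qquad|D^j\tau|\le C\tau(x)\delta(x)^{-j}\quad\text{on }B(x,\delta(x)/2),\quad j\le2.
\end{equation}
For $s<1$, the choice $r=\delta(x)/2$ gives
\begin{equation}\label{eq:tail}
\int_{|z|>\delta(x)/2}\frac{\tau(x+z)}{|z|^{n+2s}}\,dz\le C\tau(x)\delta(x)^{-2s}.
\end{equation}

Glue the outward vertical directions of the Lipschitz charts with a partition of unity. This produces a field $Z\in C_c^\infty(\R^n;\R^n)$ that is uniformly transversal to $\partial\Omega$. For small $|t|$, the map $T_t(x)=x-tZ(x)$ is a diffeomorphism, and the sets $\Omega_t=T_t^{-1}(\Omega)$ satisfy a uniform exterior cone condition. By transversality,
\[
\Omega^{+ct}\subset\Omega_t,\qquad\Omega_{-t}\subset\Omega^{-ct}\qquad\text{for small }t>0.
\]

\begin{lem}\label{lem:move}
For small $|t|$ we have $|G_{\Omega_t}1-\tau\circ T_t|\le C|t|\,(\tau\circ T_t)^{1/2}$.
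\end{lem}

\begin{proof}
Let $w=\tau\circ T_t$ and $\delta_t=\dist(\cdot,\R^n\setminus\Omega_t)\simeq\delta\circ T_t$. First we show that
\begin{equation}\label{eq:almost}
|L_0w-1|\le C|t|\,w\,\delta_t^{-2s}\quad\text{in }\Omega_t.
\end{equation}
For $s=1$ this follows from the chain rule and \eqref{eq:tau}. For $s<1$, a change of variables gives, with $x'=T_tx$,
\[
L_0w(x)=c_{n,s}\PV\int\frac{\tau(x')-\tau(x'+z)}{|z|^{n+2s}}\big(1+t\,a(x',z)\big)\,dz,
\]
where $|a|\le C$ and $|a(x',z)-a(x',-z)|\le C|z|$. On $|z|<\delta(x')/2$ we use Taylor's formula and \eqref{eq:tau}; only the odd part of $a$ meets the linear term. On the rest we use \eqref{eq:tail}. This gives \eqref{eq:almost}.

Next, there is a function $b_0\ge0$ with $cw\le b_0\le C$ and $L_0b_0\ge cb_0\delta_t^{-2s}$ in $\Omega_t$. For $s<1$ we take $b_0=\one_{\Omega_t}$, as in \cite{HW}. For $s=1$ we take the strong barrier $b_0=G_{\Omega_t}\delta_t^{\beta-2}$ with $\beta>0$ small (compare \cite{Ancona}), and it suffices to check that $b_0\le C\delta_t^\beta$. By the cone condition, Brownian motion started at a point $x$ with $\delta_t(x)\le r$ leaves $\Omega_t$ before it leaves $B(x,2r)$ with probability at least $c$. Iterating, we find $\beta_0>0$ such that
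\[
G_{\Omega_t}\one_{\{r/2<\delta_t\le r\}}\le Cr^2\min\{1,(\delta_t/r)^{\beta_0}\}.
\]
For $\beta<\beta_0$ we multiply by $r^{\beta-2}$ and sum over dyadic $r$.

Let $b=(wb_0)^{1/2}$. By the concavity of the geometric mean and \eqref{eq:almost}, for small $|t|$,
\[
L_0b\ge\frac b2\Big(\frac{L_0w}w+\frac{L_0b_0}{b_0}\Big)\ge cb\,\delta_t^{-2s}\ge c'w\,\delta_t^{-2s}\quad\text{in }\Omega_t.
\]
The functions $b$, $w$ and $G_{\Omega_t}1$ are continuous and vanish outside $\Omega_t$. The maximum principle and \eqref{eq:almost} now give $|G_{\Omega_t}1-w|\le C|t|b\le C|t|w^{1/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ancona} A. Ancona, On strong barriers and an inequality of Hardy for domains in $\R^n$, \emph{J. London Math. Soc. (2)} \textbf{34} (1986), 274--290.

\bibitem{BE} D. Bakry and M. \'Emery, Diffusions hypercontractives, \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

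\bibitem{Benes} C. Bene\v{s}, Rates of convergence for the planar discrete Green's function in Pacman domains, arXiv:2005.04514.

\bibitem{BJK} C. Bene\v{s}, F. Johansson Viklund and M. J. Kozdron, On the rate of convergence of loop-erased random walk to $\mathrm{SLE}_2$, \emph{Comm. Math. Phys.} \textbf{318} (2013), 307--354.

\bibitem{Bucur} C. Bucur, Some observations on the Green function for the ball in the fractional Laplace framework, \emph{Commun. Pure Appl. Anal.} \textbf{15} (2016), 657--699.

\bibitem{CRSTV1} \'O. Ciaurri, L. Roncal, P. R. Stinga, J. L. Torrea and J. L. Varona, Fractional discrete Laplacian versus discretized fractional Laplacian, arXiv:1507.04986.

\bibitem{CRSTV2} \'O. Ciaurri, L. Roncal, P. R. Stinga, J. L. Torrea and J. L. Varona, Nonlocal discrete diffusion equations and the fractional discrete Laplacian, regularity and applications, \emph{Adv. Math.} \textbf{330} (2018), 688--738.

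\bibitem{HKP} P. Hake, M. Keller and F. Pogorzelski, Optimal Hardy inequality for fractional Laplacians on the lattice, arXiv:2601.00902.

\bibitem{HW} R. Han and S. Wu, A monotone discretization for integral fractional Laplacian on bounded Lipschitz domains: pointwise error estimates under H\"older regularity, \emph{SIAM J. Numer. Anal.} \textbf{60} (2022); arXiv:2109.09308.

\bibitem{HZD} Z. Hao, Z. Zhang and R. Du, Fractional centered difference scheme for high-dimensional integral fractional Laplacian, \emph{J. Comput. Phys.} \textbf{424} (2021), 109851.

\bibitem{HO} Y. Huang and A. Oberman, Finite difference methods for fractional Laplacians, arXiv:1611.00164.

\bibitem{JK} J. Jiang and T. Kennedy, The difference between a discrete and continuous harmonic measure, arXiv:1506.04313.

\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. I, \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} \textbf{32} (1975), 111--131.

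\bibitem{KL} M. J. Kozdron and G. F. Lawler, Estimates of random walk exit probabilities and application to loop-erased random walk, \emph{Electron. J. Probab.} \textbf{10} (2005), 1442--1467.

\bibitem{Krylov} N. V. Krylov, On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients, \emph{Probab. Theory Related Fields} \textbf{117} (2000), 1--16.

\bibitem{Landkof} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} \textbf{156} (1986), 153--201.

\bibitem{RS} X. Ros-Oton and J. Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary, \emph{J. Math. Pures Appl.} \textbf{101} (2014), 275--302.

\end{thebibliography}

\end{document}
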